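\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{On hyperbolic K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with respect to being bounded, hyperbolic or atoroidal, K\"ahler classes of projective surfaces are as general as degree two classes of finitely presented groups. As applications we obtain a K\"ahler hyperbolic surface on which no K\"ahler class is bounded and no ample class is hyperbolic, and a surface with an atoroidal ample class which is not K\"ahler hyperbolic.
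\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Gromov~\cite{Gr91} called a compact complex manifold K\"ahler hyperbolic if it has a K\"ahler form whose lift to the universal covering has a bounded primitive. Cohomology classes with this property are called hyperbolic. In degree two, bounded classes are hyperbolic and hyperbolic classes are atoroidal. The converse of the first implication was conjectured by Gromov~\cite[Section 6C]{Gr93}, and the converse of the second was a question of K\c{e}dra~\cite{Ke}. For general manifolds both converses fail: the second by work of Brunnbauer and Kotschick~\cite{BK,BKS}, and the first by work of Ascari and Milizia~\cite{AM}, which followed a finitely generated example of Frigerio and Sisto~\cite{FS}. These constructions begin by prescribing a fundamental group, and so they do not reach the K\"ahler manifolds for which the notion was made. Indeed, it is asked in~\cite{AM} whether the K\"ahler class of a K\"ahler hyperbolic manifold is bounded.

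The purpose of this paper is to show that every counterexample of this kind can be transferred to a projective surface, in such a way that it affects all K\"ahler classes at once. Given a finitely presented group $G$ and classes $a_1,\dots,a_d\in H_2(G;\Q)$, we construct a smooth projective surface $X$ with $G\subset\pi_1(X)$ such that the restrictions to $G$ of the aspherical K\"ahler classes of $X$ form exactly the cone
\[
\{w\in H^2(G;\R) : w(a_1)>0,\dots,w(a_d)>0\} \ .
\]
A class in this cone is the restriction of a bounded, hyperbolic or atoroidal K\"ahler class if and only if it has the same property on $G$. This is Theorem~\ref{t:main}.

In Section~\ref{s:classes} we show that on a relatively hyperbolic group these properties can be tested on the peripheral subgroups. In Section~\ref{s:lines} we encode $G$ in an arrangement of lines in the complex ball, and in Section~\ref{s:ball} we place this arrangement in a compact ball quotient. The main theorem is proved in Section~\ref{s:kahler}. In Section~\ref{s:examples} we deduce that K\"ahler hyperbolicity is strictly weaker than the existence of a bounded K\"ahler class, strictly stronger than the existence of an atoroidal one, and that it cannot be tested on Hodge metrics.

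\section{Degree two classes and relatively hyperbolic groups}\label{s:classes}

Let $X$ be a connected finite simplicial complex. A class in $H^2(X;\R)$ is \emph{bounded} if it has a bounded singular representative, and \emph{hyperbolic} if the lift of a representing form to the universal covering has a bounded primitive. It is \emph{atoroidal}, respectively \emph{aspherical}, if it pulls back to zero under all maps from $T^2$, respectively $S^2$. These classes form subspaces
\[
V_b(X)\subset V_{hyp}(X)\subset V_{ator}(X)\subset V_{asph}(X)=H^2(\pi_1(X);\R) \ ,
\]
which are natural and depend only on the fundamental group, see~\cite[Section 2]{BK}. We therefore also write $V_*(G)$ for a finitely presented group $G$, where $*\in\{b,hyp,ator,asph\}$, and say that the elements of $V_*$ have \emph{type} $*$. A class has type $*$ as soon as its pullback to a finite covering does. For bounded classes this follows by transfer, and in the other cases it is immediate.

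A class $u\in H^2(G;\R)$ defines a central extension $G_u$ of $G$ by $\R=\{z^t\}$. Given generators $x$ of $G$, we choose lifts $\tilde x\in G_u$, compatibly with taking inverses. If a word $W$ is trivial in $G$, then its lift equals $z^{A_u(W)}$ for a real number $A_u(W)$. The following criteria are well known, compare~\cite{Gr93,NR,FS}.

\begin{lem}\label{l:crit}
The class $u$ is bounded if and only if there is a quasimorphism $\Phi$ on $G_u$ with $\Phi(gz^t)=\Phi(g)+t$. It is hyperbolic if and only if, for one and hence every finite generating set, there is a constant $C$ with $|A_u(W)|\leq C|W|$ for all trivial words $W$.
\end{lem}
\begin{proof}
A function $\Phi$ with $\Phi(gz^t)=\Phi(g)+t$ is the same as a section $\Phi^{-1}(0)$ of the extension, and it is a quasimorphism exactly if the cocycle of this section is bounded.

Let $X$ be a finite complex with fundamental group $G$, and $\beta$ a simplicial primitive on $\tilde X$ of a lifted cocycle representing $u$. Up to sign and an error linear in $|W|$, the number $A_u(W)$ is the value of $\beta$ on the closed edge path defined by $W$. So the inequality means that $|\beta(c)|\leq C'|c|$ for some $C'$ and all closed edge paths $c$. This holds if $\beta$ can be chosen bounded. Conversely, if it holds, let $f(v)$ be the infimum of $C'|c|+\beta(c)$ over all edge paths from a base vertex to $v$. Then $f$ is finite and $|\beta-\delta f|\leq C'$. Integration and Whitney forms translate between bounded cochains and bounded forms.
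\end{proof}

We use Osin's definition of relative hyperbolicity~\cite{Os}: a group $\pi$ is hyperbolic relative to subgroups $P_1,\dots,P_t$ if it has a finite presentation relative to them whose relative Dehn function is linear. The \emph{relative alphabet} consists of the finitely many generators of this presentation and all non-trivial elements of the $P_\nu$.

\begin{thm}\label{t:rel}
Let the finitely presented group $\pi$ be hyperbolic relative to finitely presented subgroups $P_1,\dots,P_t$. If all restrictions of $u\in H^2(\pi;\R)$ to the $P_\nu$ have type $*$, then $u$ has type $*$.
\end{thm}
\begin{proof}
The image of a homomorphism $\Z^2\to\pi$ is virtually cyclic or conjugate into some $P_\nu$, by~\cite[Theorem 1.4 and the comment after Theorem 1.14]{Os}. This settles the atoroidal case.

Let $W$ be a trivial word of length $n$ in the relative alphabet. By~\cite[Lemma 2.15]{Os} it bounds a van Kampen diagram which has $O(n)$ cells labelled by the finitely many defining relators, and in which all other cells are labelled by relations of the $P_\nu$ and have each of their edges on a cell of the first kind or on the boundary. The cells of the second kind therefore have total perimeter $O(n)$. The number $A_u(W)$ is the sum of the values of $A_u$ on the cells.

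If the letters of $W$ come from a fixed finite set, then so do all labels in the diagram. Thus the hyperbolic case follows from Lemma~\ref{l:crit}.

In the bounded case we lift the elements of $P_\nu$ to the zero set of a homogeneous quasimorphism as in Lemma~\ref{l:crit}. The diagram then gives $|A_u(W)|\leq Cn$ for all trivial words in the relative alphabet, with some $C\geq 1$. It follows that
\[
D(g)=\inf\{2Cn+t : g=\tilde x_1\cdots\tilde x_nz^t\}
\]
is finite for all $g\in\pi_u$. This function is subadditive, satisfies $D(gz^t)=D(g)+t$, and changes by at most $2C$ when $g$ is multiplied by a lifted letter. Call $x_1\cdots x_n$ efficient if $2Cn\leq D(\tilde x_1\cdots\tilde x_n)+1$. Every element of $\pi$ is represented by an efficient word, and subwords of efficient words are efficient. If a shortest word for the same element has length $n'$, then $2Cn\leq 2Cn'+C(n+n')+1$, so that $n\leq 3n'+1$. Hence efficient words are uniform quasigeodesics in the relative Cayley graph, which is hyperbolic~\cite[Theorem 1.7]{Os}.

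Along an efficient word $D$ is additive up to an error of $1$. By the stability of quasigeodesics,
\[
D(g_1^{-1}g_2)=D(g_1^{-1}c)+D(c^{-1}g_2)+O(1)
\]
whenever the image of $c$ in $\pi$ is at bounded distance from a geodesic between the images of $g_1$ and $g_2$. The same holds for the odd function $\Phi(g)=\frac12(D(g)-D(g^{-1}))$. Taking for $c$ a lift of a centre of a geodesic triangle, we see that $\Phi$ is a quasimorphism. As $\Phi(gz^t)=\Phi(g)+t$, the class $u$ is bounded.
\end{proof}

\begin{rem}
The last part of the proof adapts the argument of Neumann and Reeves~\cite{NR} for hyperbolic groups. For amenable peripheral subgroups see~\cite{FS}, and for the relation between relative hyperbolicity and bounded primitives see Milizia~\cite{Mi}.
\end{rem}

\section{Planar presentations and line arrangements}\label{s:lines}

Let $r=x_1\cdots x_k$ be a relation between elements of finite order in a finitely presented group $P$. It defines a homomorphism to $P$ from the orbifold fundamental group of an oriented sphere with $k$ cone points. We denote the image of the fundamental class by $[r]\in H_2(P;\Q)$. Every $x_j$ has a unique lift of finite order to $P_u$. With these lifts $u([r])=A_u(r)$, up to a universal sign.

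\begin{defn}
Consider a presentation $\langle x_1,\dots,x_n\mid x_1^m,\dots,x_n^m,r_1,\dots,r_l\rangle$, where the $r_i$ are words of length at least two, not necessarily reduced. Its graph has a vertex for each $x_j$ and each $r_i$, and an edge for each occurrence of $x_j^{\pm1}$ in $r_i$. The presentation is \emph{planar} if this graph embeds in the plane so that the edges at each $r_i$, read clockwise, are in the order of its letters.
\end{defn}

\begin{prop}\label{p:planar}
Let $G$ be finitely presented and $a_1,\dots,a_d\in H_2(G;\Q)$. Then $G$ embeds in a group $P$ with a planar presentation such that:
\begin{enumerate}
\item for $i\leq d$ the class $[r_i]$ is a positive multiple of the image of $a_i$;
\item every $w\in V_*(G)$ extends to a class in $V_*(P)$, which is rational if $w$ is.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\langle s_1,s_2,s_3\mid s_1^2,s_2^2,s_3^2\rangle$ is a Fuchsian lattice with one cusp, and so is hyperbolic relative to $\langle s_1s_2s_3\rangle$. If a generator $g$ of $G$ has infinite order, amalgamate this group with $G$ along $g=s_1s_2s_3$. An amalgam of a relatively hyperbolic group over its peripheral subgroup with a finitely generated group $G$ is hyperbolic relative to $G$, by Dahmani~\cite[Theorem 0.1]{Da}. Real and rational classes of degree two extend from $G$ to the amalgam by the Mayer--Vietoris sequence, and they keep their type by Theorem~\ref{t:rel}. Repeating this step, we may assume that $G$ is generated by elements $x_j$ of finite order.

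Choose an even $m$ with $x_j^{m/2}=1$ for all $j$. The classes $[r]$ of all relations between the $x_j$ form a subgroup of $H_2(G;\Q)$. It spans this vector space, because $G_u$ splits if $A_u$ vanishes identically. So $G$ has a presentation of the above form satisfying (1). Draw its graph in the plane with the required cyclic orders, allowing crossings. We can subdivide edges by introducing new generators $x'$ and relations $x'=x$. Thus we may assume that each crossing lies in a disc with four generators $x,y,x',y'$ in this cyclic order on its boundary, and only the relations $x=x'$ and $y=y'$ inside.

There is a simple way to remove such a crossing. Put a new generator $z$ at the centre of the disc and replace the two relations by
\begin{equation}\label{e:cross}
z=xy \ ,\qquad z=xy' \ ,\qquad z=x'y \ .
\end{equation}
These can be drawn without crossings, and they imply the old relations. The cyclic orders cause no difficulty, since a relator of length three can be replaced by its inverse. However, we also have to impose $z^m=1$, and this could collapse $G$. Therefore we first replace $x=x'$ by new generators $s,s',t,t',\bar x,\bar x'$ and the relations
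\[
t=xs \ ,\quad t=s\bar x \ ,\qquad s=s' \ ,\quad \bar x=\bar x' \ ,\qquad t'=s'\bar x' \ ,\quad t'=x's' \ ,
\]
which imply $x=x'$. The first two are drawn without crossings on one side of the path from $y$ to $y'$, and the last two symmetrically on the other side. Each of the middle two crosses this path once. We remove these two crossings by~\eqref{e:cross}.

Doing this at all crossings, and adding the $m$-th powers of all new generators as relators, we obtain a planar presentation of a group $P$ and a homomorphism $G\to P$ satisfying (1). Let $G'=(G\times G)\rtimes\langle\sigma\rangle$, where the involution $\sigma$ exchanges the factors. There is a homomorphism $P\to G'$ given by $x\mapsto(x,1)$ on the old generators, and by $s\mapsto\sigma$ and $\bar x\mapsto(1,x)$. Indeed, each generator $t$ or $z$ is sent either to an element $(y,x)$ or to a product of $\sigma$ with the image of an old generator, and the $m$-th powers of all these elements are trivial. The composition $G\to G'$ is the inclusion of the first factor, so $G\to P$ is injective.

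Finally let $w\in V_*(G)$, and let $w'\in H^2(G';\R)$ be the transfer of $\mathrm{pr}_1^*w$. Its restriction to $G\times G$ is $\mathrm{pr}_1^*w+\mathrm{pr}_2^*w$. Hence $w'$ has type $*$, and its pullback to $P$ is the required extension.
\end{proof}

\begin{rem}
The relations~\eqref{e:cross} are a non-commutative version of the crossover used for planar Boolean circuits, see~\cite{Mc}.
\end{rem}

Let $\BB=\{|z_1|^2+|z_2|^2<\sqrt2\}\subset\CC^2$. By an \emph{arrangement} we mean a finite set of complex affine lines $L_j$ defined over $\Q(i)$, with integers $m_j\geq1$, such that each line meets $\BB$ and no two of them meet on $\partial\BB$. We blow up all points of $\BB$ lying on more than one line, and give the strict transform of $L_j$ the multiplicity $m_j$. This defines an orbifold $\cO$. Its fundamental group is that of the complement of the lines, divided by the $m_j$-th powers of the meridians of the $L_j$ and by the meridians of the exceptional curves. An orbifold has the same rational homology as its underlying space, and so every exceptional curve has a class in $H_2(\pi_1(\cO);\Q)$.

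\begin{prop}\label{p:lines}
For every planar presentation of a group $P$ there is an arrangement with $\pi_1(\cO)=P$ such that every $[r_i]$ is the class of an exceptional curve $E_i$, and the meridian of $L_j$ has order exactly $m_j$ in $P$.
\end{prop}
\begin{proof}
We first consider lines $y=b+ax$ over the disc $|x|\leq1$. We picture such a line as the disc with centre $b$ and radius $|a|$ which it sweeps out in the $y$-plane. Two lines meet over $|x|\leq 1$ if and only if $|b-b'|\leq|a-a'|$. By a \emph{chain} we mean a sequence of discs, each externally tangent to the next, whose slopes $a$ are real and alternate in sign. Following the plane graph of the presentation, we choose these lines:
\begin{itemize}
\item For each generator, a long chain with an even number of discs.
\item For each relator of length $k$, a \emph{flower} of $k$ distinct discs of equal radius whose boundaries pass through a common point $y_0$, with non-real slopes $a=y_0-b$. The flower is inscribed in a circle about $y_0$, which each of its $k$ \emph{petals} touches in one point, the \emph{tip}. The petals correspond, clockwise, to the letters of the relator.
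\item For each letter $x_j^\epsilon$ of a relator, a chain with an odd number of discs, with signs $\epsilon,-\epsilon,\dots,\epsilon$. The first disc is tangent to a disc of sign $-\epsilon$ in the chain of $x_j$. The last one is tangent to the petal of the letter at its tip. We also add the line of slope zero through this tip.
\end{itemize}
Taking the discs along the edges small, we arrange that there are no contacts between discs other than the listed ones. All data can be chosen in $\Q(i)$. For this one draws the edges as polygonal arcs with rational vertices and sides of rational length, leaving the discs at their ends radially, puts small discs at the corners, and fills the sides with discs having rational subsegments as diameters.

The lines of a flower meet at $(1,y_0)$. Tangent discs with real slopes give double points, and each line of slope zero has one double point with its petal and one with the last disc of its chain. The lines of these two discs do not meet over $|x|\leq1$, because the ratio of their slopes is not real. There are no other multiple points over $|x|\leq1$, and all those listed lie over $|x|=1$. Choose $\varepsilon>0$ so that there is none over $1<|x|\leq1+2\varepsilon$.

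Consider the complement of the strict transforms in the blow-up of the cylinder $|x|\leq1+\varepsilon$. By the Zariski--van Kampen theorem its fundamental group is the free fundamental group of the punctured fibre over $x=0$, divided by one loop for each multiple point $(x_0,y_0)$. This loop encircles the punctures which collide as $x$ moves radially from $0$ to $x_0$. It is the meridian of the exceptional curve, and killing it also kills the monodromy, which is the full twist along it. During the motion every puncture moves along a radius of its own disc. The colliding ones trace out the \emph{star} $\bigcup[b,y_0]$, and by construction the other ones stay off this star. So the loop is the boundary of a thin neighbourhood of the star.

We group the punctures into blocks. Each flower is one block. Each chain, extended by its line of slope zero if it has one, has an even number of members, and we divide it into consecutive pairs. The stars of the blocks are disjoint. After killing their loops, the complement of their neighbourhoods has trivial image in the fundamental group. Hence each puncture has a well defined meridian, reached from this complement without crossing the star of its block. The resulting group is generated by these meridians, with one relation for each block saying that the clockwise product of its meridians is trivial. The remaining stars are segments meeting the stars of the blocks only in their endpoints, and each gives a relation $\mu\mu'=1$ between two meridians.

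It follows that, in the chains belonging to $x_j$, all discs of sign $\pm$ have the same meridian, which we call $x_j^{\pm1}$. The petal of a letter $x_j^\epsilon$ then has the meridian $x_j^\epsilon$, and the flowers give the relators $r_i$. With multiplicity $m$ on all lines we obtain the group $P$. Projection from the multiple point of a flower identifies a nearby fibre, preserving orientations and meridians, with the complement of a point in the exceptional curve. So this curve has the class $[r_i]$.

Now put $z_1=\lambda x$ and $z_2=\delta y$, with positive rational numbers $\lambda$ and $\delta$ such that $1+\varepsilon<2^{1/4}/\lambda<1+2\varepsilon$. If $\delta$ is small, the part of $\BB$ over $|x|\leq1+\varepsilon$ is a disc bundle containing the lines there. The rest of $\BB$ is pushed into this part by a bounded lift of the inward radial vector field of the $x$-plane which is tangent to the lines. So $\pi_1(\cO)=P$. Finally we replace the multiplicity of each line by the order of its meridian. This changes neither the group nor the classes of the exceptional curves.
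\end{proof}

\section{Line arrangements and ball quotients}\label{s:ball}

Fix an arrangement $L_1,\dots,L_n$ in which the meridians have orders exactly $m_j$ in $P=\pi_1(\cO)$. We give $\BB$ the complex hyperbolic metric with curvature at most $-1$, and denote its centre by $o$. For a non-empty subset $I\subset\{1,\dots,n\}$ let $\cO_I$ be the orbifold defined like $\cO$ from the lines $L_j$ with $j\in I$, except that the exceptional curves are given the multiplicity $m_1\cdots m_n$. Linking numbers define a homomorphism $\pi_1(\cO_I)\to\prod_{j\in I}\Z/m_j$, so here too the meridians have orders $m_j$. We call $\cO$ and the $\cO_I$ the \emph{models}.

It is convenient to replace an effective complex orbifold $\cY$ of dimension two by a manifold. Let $F(\cY)$ be the set of points with trivial isotropy in the projective bundle $\mathbb{P}(T\cY^{\oplus3}\oplus\CC^3)$. Its complement has complex codimension at least three. Therefore, over every open subset of $\cY$, its fundamental group is the orbifold fundamental group of that subset. Paths and discs in $\cY$ will mean paths and discs in $F(\cY)$. Lengths are measured after projecting to $\BB$, or to its quotient.

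Choose $\rho_0$ so that the open ball $B(o,\rho_0)$ meets all lines and contains all multiple points. Outside this ball the distance from $o$ has no critical point on any line. Hence every concentric ball of radius at least $\rho_0$ has the same orbifold fundamental group as the whole model. Let $\delta$ be a constant for the four-point inequality in $\mathrm{CAT}(-1)$ spaces, and put $s=2\rho_0+2\delta+2$. Since the lines have no common points at infinity, there is a $\rho>\rho_0+10s$ such that every ball of radius $4s$ with centre outside $B(o,\rho-3s)$ meets at most one line. We call $B(o,\rho)$ the \emph{core}.

\begin{defn}
A \emph{small ball} is a core or a ball of radius $3s$. A \emph{polygon} is a loop subdivided into edges, each of which lies over a small ball. A \emph{filling} of a polygon is an extension to a triangulated disc with the given boundary edges, such that each triangle lies over a small ball. Its \emph{area} is the number of triangles.
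\end{defn}
We allow loops and multiple edges in triangulations. Every null-homotopy of a polygon becomes a filling after adding a collar and subdividing finely. Note that an edge may represent an arbitrary element of the fundamental group of the core.

\begin{lem}\label{l:model}
There is a constant $C\geq1$ such that in each model every null-homotopic polygon with $\ell$ edges has a filling of area at most $C\ell$.
\end{lem}
\begin{proof}
It suffices to find a null-homotopy divided into faces lying over small balls, with $O(\ell)$ edges altogether. By the outer length of a path we mean the length of its part outside $B(o,\rho_0)$. We move the vertices slightly off the lines, and replace each edge by a path of bounded outer length avoiding the lines. This can be done by a homotopy over a small ball: the group of the core is carried by $B(o,\rho_0)$, and a small ball not contained in the core has a finite cyclic group generated by a meridian. This step uses $O(\ell)$ edges.

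Suppose that the loop does not lie over the core, and let $x$ be a point on it at maximal distance from $o$. The ball $B(x,3s)$ misses $B(o,\rho_0)$, and it meets no line of the model except possibly one, say $L_j$. If the loop has length at most $2s$, it is a power of the meridian in this ball. As the meridian has order $m_j$ in the model, the loop is then null-homotopic over the ball, and we are done.

Otherwise consider the subarc of length $2s$ with midpoint $x$. We lift it to the $m_j$-fold cyclic covering of $\BB$ branched along $L_j$, which is a $\mathrm{CAT}(-1)$ space, see~\cite[4.4]{Gr87} and~\cite{Al}. Let $y$ and $z$ be the endpoints of the lift, and choose $o'\in L_j\cap B(o,\rho_0)$. Distances to $o'$ are the same in the covering as in $\BB$. By the choice of $x$, the four-point inequality in the covering gives
\begin{align*}
d(y,z)+d(x,o')&\leq\max\{d(x,y)+d(z,o'),\,d(x,z)+d(y,o')\}+2\delta\\
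&\leq s+d(x,o')+2\rho_0+2\delta \ .
\end{align*}
Thus $d(y,z)\leq2s-2$. We replace the subarc by the projection of the geodesic from $y$ to $z$, pushed slightly off $L_j$. The two arcs are homotopic over $B(x,3s)$, because together they lift to a loop in the covering. This adds one face and at most three edges, and it lowers the outer length by at least $1$. After $O(\ell)$ steps we are done, or the loop lies over the core, where it is null-homotopic.
\end{proof}

By the planar separator theorem of Lipton and Tarjan~\cite{LT}, a planar graph with $N$ vertices can be broken into components with at most $k$ vertices by deleting $O(N/\sqrt k)$ vertices. We fix $k$ so large that, for graphs of degree at most three, it is enough to delete $N/4C$ edges. Put
\[
k'=k+6Ck \ ,\qquad R_0=10\rho Ck' \ .
\]

\begin{lem}\label{l:arith}
There are a closed ball quotient $M=\BB/\Gamma$, an orbifold $\cY$ whose underlying space $\hat M$ is a blow-up of $M$, and disjoint balls $N_1,\dots,N_t\subset M$ of radius $\rho$, called cores, with the following properties:
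\begin{enumerate}
\item over $N_1$ the orbifold $\cY$ is the core of $\cO$, and over each other $N_\nu$ it is the core of some $\cO_I$;
\item every ball of radius $R_0$ in $M$ is embedded and isometric to a ball in one of the models, compatibly with the orbifold structures and the cores.
\end{enumerate}
\end{lem}
\begin{proof}
The ball $\BB$ is the set of negative lines of the Hermitian form $h=|z_1|^2+|z_2|^2-\sqrt2|z_0|^2$ over $K=\Q(i,\sqrt2)$. At the other archimedean place of $K$ this form is definite. Hence $h$ is anisotropic, and the integral points of $SU(h)$ form a cocompact lattice. Let $\Gamma$ be its principal congruence subgroup of a large level $q$. Write $L_j=v_j^\perp$ with integral vectors $v_j$.

Choose $R\geq R_0+2\rho$ so that $B(o,R)$ contains every ball of radius $R_0$ which meets the core or two of the $L_j$. For large $q$ the group $\Gamma$ acts freely, and the injectivity radius of $M$ exceeds $R$. Consider the vectors $v\in\Gamma v_j$, for all $j$, whose lines meet a given ball of radius $2R$. If $v\in\Gamma v_i$ and $v'\in\Gamma v_j$ are two of them, then $h(v,v')\equiv h(v_i,v_j)$ modulo $q$. Moreover $h(v,v')$ is bounded independently of $q$ at both places: at one by the bound on the distance between the lines, and at the other by the Cauchy--Schwarz inequality. So $h(v,v')=h(v_i,v_j)$ if $q$ is large. The determinant of three such vectors is bounded in terms of their Gram matrix, and for the same reason it equals the determinant of the corresponding $v_j$.

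If $i=j$, then $v-v'$ is isotropic, hence zero. So our vectors are indexed by a subset $I\subset\{1,\dots,n\}$. By anisotropy and Witt's theorem they are the vectors $gv_j$, $j\in I$, for some $g\in SU(h,K)$, and $g$ is unique if $|I|\geq2$. In particular the $L_j$ project to distinct embedded curves in $M$.

Call $g\in SU(h,K)$ admissible if $I(g)=\{j: gv_j\in\Gamma v_j\}$ has at least two elements. Then the lines meeting $B(go,2R)$ are exactly the $gL_j$ with $j\in I(g)$. If $g'$ is admissible and $B(g'o,\rho)$ meets $B(go,R)$, then the lines of $g'$ are among these, and $g'=g$ by uniqueness. We define the cores to be the images in $M$ of the balls $B(go,\rho)$ for admissible $g$, with $N_1$ corresponding to $g=1$. (If $n=1$, we just take the image of $B(o,\rho)$.) We blow up all multiple points and give the strict transform of the image of $L_j$ the multiplicity $m_j$. The exceptional curves get the multiplicity $1$ over $N_1$, and $m_1\cdots m_n$ elsewhere.

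Now (1) is clear. A ball of radius $R_0$ which meets a core or two lines lifts into some $B(go,R)$ as above. Any other ball of radius $R_0$ is isometric to a ball far from the core in a model with one line. This proves (2).
\end{proof}

We refer to the balls in (2) as \emph{charts}. Put $\pi=\pi_1(\cY)$, and let $P_\nu$ be the orbifold fundamental group over $N_\nu$, so that $P_1=P$. For $w\in H^2(P;\R)$ consider the real divisor class
\[
e_w=-\sum_E w([E])\,[E]\in H^2(\hat M;\R) \ ,
\]
where $E$ runs over the exceptional curves over $N_1$. It satisfies $e_w\cdot E=w([E])$.

\begin{thm}\label{t:implant}
The groups $P_\nu$ inject into $\pi$, and $\pi$ is hyperbolic relative to them. For every $w\in V_*(P)$ the class $e_w$ on $\cY$ is the pullback of a class in $V_*(\pi)$ which restricts to $w$ on $P$.
\end{thm}
\begin{proof}
Polygons and fillings in $\cY$ are defined as in the models. A \emph{subdisc} of a filling is a connected, simply connected open subset of the interior of the disc which is a union of open simplices. Cutting along its frontier makes it a filling of a polygon. We call a filling \emph{reduced} if every subdisc of area at most $k'$, with $\ell'$ boundary edges, has area at most $C\ell'$.

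A subdisc of area at most $k'$ lies over a chart centred at the image of one of its points. By Lemma~\ref{l:model} its boundary has a filling in the model of area at most $C\ell'\leq3Ck'$, and by the choice of $R_0$ this filling lies over the same chart. So if a filling is not reduced, we can lower its area. Hence every filling can be made reduced by finitely many modifications, each of which changes it by a sphere lying over a chart.

We claim that a reduced filling with $\ell$ boundary edges has area
\begin{equation}\label{e:iso}
N\leq2C\ell \ ,
\end{equation}
and prove this by induction on $N$. Delete at most $N/4C$ edges from the dual graph so that all components have at most $k$ vertices. For a component $H$, take the union of its open triangles and of the open edges dual to its edges. Adding the compact components of the complement of this union in the open disc, we obtain a subdisc $U_H$. The interiors of the added sets consist of subdiscs whose boundary edges are sides of triangles of $H$, so that there are at most $3k$ such edges in all. These subdiscs are reduced and have area less than $N$. By induction they contain at most $6Ck$ triangles together. Thus $U_H$ has area at most $k'$, and therefore $H$ has at most $C\ell_H$ triangles, where $\ell_H$ is the number of boundary edges of $U_H$. Each of these edges is a side of a triangle of $H$, and it lies on the boundary of the disc or is dual to a deleted edge. Summing over $H$ gives $N\leq C(\ell+2N/4C)$, which is~\eqref{e:iso}.

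A loop over $N_\nu$ is a polygon with one edge. If it is null-homotopic, it has a filling of area at most $2C$. This lies over the chart concentric with $N_\nu$, so the loop is trivial in the model, and hence in $P_\nu$. This proves the injectivity.

Next, cover $M$ by the cores and finitely many balls of radius $4s$, each meeting at most one line, such that every small ball lies in a member of the cover. Intersections of members are convex. The members other than the cores, and all intersections of distinct members, have finite orbifold fundamental groups. Choose finitely many base points, with one over each non-empty intersection of members. The fundamental groupoid of $\cY$ on these points is then presented by the groupoids of the cores and finitely many further generators and relations. After adding base points, we may assume that each further generator is a product, within its member, of paths over small balls. A trivial word of length $\ell$ thus gives a polygon with $O(\ell)$ edges, which has a filling of area $O(\ell)$ by~\eqref{e:iso}. Assign to each triangle a member over which it lies, and slide each interior vertex to a base point within the intersection of the members assigned to the adjacent triangles. Now each triangle is a relation in one member, and each edge is an arrow of the intersection of the members on its two sides. So the word follows from relations in the cores and $O(\ell)$ of the further relations. Collapsing a maximal tree, we obtain a finite presentation of $\pi$ relative to the $P_\nu$ with linear relative Dehn function.

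The second real homology of $\cO$ is spanned by the exceptional curves, so on $\cO$ the formula for $e_w$ defines the pullback of $w$. Therefore $e_w$ vanishes on all spheres lying over charts. An arbitrary sphere is a filling of a constant loop. Up to spheres over charts it can be made reduced, and then it lies over a chart itself by~\eqref{e:iso}. Thus $e_w$ is aspherical, and comes from a class in $H^2(\pi;\R)$. This class restricts to $w$ on $P_1$ and to zero on the other $P_\nu$. It has type $*$ by Theorem~\ref{t:rel}.
\end{proof}

\begin{rem}
The passage from Lemma~\ref{l:model} to~\eqref{e:iso} is a form of Gromov's local-to-global principle~\cite[Section 6.8]{Gr87}. The congruence argument in Lemma~\ref{l:arith} is of a familiar kind, compare~\cite{BHW}. Ramification along blown-up line arrangements goes back to Hirzebruch~\cite{Hi}. Totally geodesic divisors were used to construct unusual projective groups by Toledo~\cite{To}, Eyssidieux~\cite{Ey}, and Hu and Wu~\cite{HW}.
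\end{rem}

\section{Realization by K\"ahler classes}\label{s:kahler}

We denote by $\cK(X)\subset H^2(X;\R)$ the K\"ahler cone of $X$. An aspherical class on $X$ is a class on $\pi_1(X)$, and so it can be restricted to subgroups.

\begin{thm}\label{t:main}
Let $G$ be a finitely presented group, and let $a_1,\dots,a_d\in H_2(G;\Q)$, with $d\geq0$. There are a smooth complex projective surface $X$ and an injective homomorphism $\iota\colon G\to\pi_1(X)$ such that
\[
\iota^*\big(\cK(X)\cap V_*(X)\big)=\{w\in V_*(G) : w(a_i)>0\text{ for all }i\}
\]
for each $*\in\{b,hyp,ator,asph\}$. Every rational class on the right is the restriction of a rational K\"ahler class of type $*$. A positive multiple of each $\iota_*a_i$ is represented by a complex curve in $X$.
\end{thm}
\begin{proof}
Propositions~\ref{p:planar} and~\ref{p:lines} and Theorem~\ref{t:implant} give inclusions $G\subset P\subset\pi=\pi_1(\cY)$, and exceptional curves $E_i\subset\hat M$ representing positive multiples of the $a_i$.

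We first replace $\cY$ by a surface, using the orbifold version of the Godeaux--Serre construction, see~\cite[Lemma 6]{HW}. The underlying space of $\mathbb{P}(T\cY^{\oplus3}\oplus\CC^3)$ is a projective variety of dimension ten, in which the complement of $F(\cY)$ has codimension at least three. So a general linear section $S$ of dimension two is smooth and contained in $F(\cY)$. By the Lefschetz theorem for smooth quasi-projective varieties~\cite{GM} we have $\pi_1(S)=\pi$. The fibres over $\hat M$ have dimension eight, so $S$ meets all of them. Hence $S\to\hat M$ is surjective, and $S\to M$ contracts only finitely many curves. Among these we choose irreducible curves $C_i$ mapping onto the $E_i$.

We want to keep the $C_i$ and get rid of the other contracted curves. Let $\Sigma$ be a curve of genus two with distinct points $p_1,\dots,p_d$, and identify $C_i$ with $C_i\times\{p_i\}\subset S\times\Sigma$. Let $X$ be a general hypersurface section of large degree of this threefold containing the $C_i$. The union of the $C_i$ is a reduced curve with singularities of embedding dimension two, so $X$ is smooth by the Bertini theorem of Kleiman and Altman~\cite{KA}. The linear system separates points outside the $C_i$. Containing any other given curve therefore imposes at least two conditions on $X$, while the curves contracted by $S\times\Sigma\to M\times\Sigma$ form finitely many one-parameter families. It follows that
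\[
\varphi\colon X\longrightarrow M\times\Sigma
\]
contracts the $C_i$ and no other curve. By the Lefschetz theorem $\pi_1(X)=\pi\times\pi_1(\Sigma)$, and we let $\iota$ be the inclusion of $G$ in the first factor.

The classifying map of $S$ factors through the orbifold $\cY$, whose rational homology is that of $\hat M$. So $C_i$ represents a positive multiple of $\iota_*a_i$. As K\"ahler classes are positive on curves, the left-hand side of the asserted equality is contained in the right-hand side.

Conversely, let $w\in V_*(G)$ be positive on all $a_i$. Extend it to $P$ by Proposition~\ref{p:planar}, and let $e$ be the pullback of the corresponding class $e_w$ to $X$. By Theorem~\ref{t:implant} this real divisor class has type $*$ and satisfies $\iota^*e=w$. It is positive on the $C_i$, and hence is a convex combination of rational divisor classes with this property. These are ample on the fibres of $\varphi$. Let $\eta$ be the pullback of the canonical class of $M\times\Sigma$, which is ample. Then $e+\lambda\eta$ is a K\"ahler class for all large integers $\lambda$, see~\cite[Section 1.7]{La}. Since $M$ and $\Sigma$ are negatively curved, $\eta$ is bounded~\cite{Gr82}, and so $e+\lambda\eta$ has type $*$. Moreover $\iota^*\eta=0$, because $G$ maps trivially to $\pi_1(M\times\Sigma)$. Thus $e+\lambda\eta$ restricts to $w$, and it is rational if $w$ is.
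\end{proof}

\begin{rem}
For symplectic four-manifolds one can prescribe the fundamental group, and degree two classes are realized by means of Lefschetz fibrations, see~\cite{Ke,BK}. For K\"ahler manifolds it is necessary to enlarge $G$, already because the first Betti number has to be even.
\end{rem}

\section{Examples and applications}\label{s:examples}

Theorem~\ref{t:main} can be applied to the groups used in~\cite{AM} and~\cite{BK}. We prefer to give a single group which separates bounded, hyperbolic and atoroidal classes, and whose hyperbolic subspace is moreover irrational.

Let $\Lambda=\Z[\sqrt2]$, with the embeddings $\sigma_\pm\colon\Lambda\to\R$ sending $\sqrt2$ to $\pm\sqrt2$. The matrix
\[
T=\begin{pmatrix}1+\sqrt2&-1\\1&0\end{pmatrix}\in SL_2(\Lambda)
\]
is hyperbolic under $\sigma_+$ and elliptic under $\sigma_-$, and $T-1$ is invertible over $\Lambda$. Let $A=A_1\oplus A_2\oplus A_3$ with $A_j=\Lambda^2$. Put $b=(1,0)\in\Lambda^2$, and identify $\Lambda$ with the subgroup $\Lambda\cdot(b,b,b)$ of $A$. Let $\tilde G$ be the HNN extension of $A$ with three stable letters $t_j$, where $t_j$ acts on $A_j\oplus\Lambda$ by $T\oplus1$. Then $\Lambda$ is central in $\tilde G$, and $G=\tilde G/\Lambda$ is finitely presented. The central extension defines a linear map
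\[
\tau\colon H_2(G;\Q)\longrightarrow\Lambda\otimes\Q \ ,
\]
and every additive map $\lambda\colon\Lambda\to\R$ defines a class $w_\lambda=\lambda\circ\tau\in H^2(G;\R)$.

\begin{prop}\label{p:example}
The map $\tau$ is surjective, and
\[
V_b(G)=0 \ ,\qquad V_{hyp}(G)=\R w_{\sigma_-} \ ,\qquad V_{ator}(G)=\R w_{\sigma_-}\oplus\R w_{\sigma_+} \ .
\]
\end{prop}
\begin{proof}
As $T-1$ is invertible, $A$ lies in the commutator subgroup of $\tilde G$, and so $\tau$ is surjective. The Mayer--Vietoris sequence shows that the image of $H_2(A/\Lambda;\Q)$ has codimension two in $H_2(G;\Q)$. Since $A$ is abelian, $\tau$ vanishes on this image, which is therefore the kernel of $\tau$. It is spanned by tori. Hence every atoroidal class is of the form $w_\lambda$.

Choose a Euclidean norm on $\R^2$ which is invariant under $\sigma_-(T)$ and has $|b|=1$. Define a seminorm on $A$ by
\[
\|(x_1,x_2,x_3)\|=\max\Big|\sum_j\langle\xi_j,\sigma_-x_j\rangle\Big| \ ,
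\]
where the maximum is over all triples of vectors with $|\xi_j|\leq1$ and $\sum_j\langle\xi_j,b\rangle=1$. Any one of the $\xi_j$ can be prescribed arbitrarily in the unit disc. Thus $\|x+c\|=|\sigma_-x|+|\sigma_-c|$ for $x\in A_j$ and $c\in\Lambda$, and $t_j$ preserves the seminorm on $A_j\oplus\Lambda$. Suppose that a word of length $n$ in the $t_j$ and a basis of $A$ represents $c\in\Lambda$. By Britton's lemma it can be reduced to $c$ by successively cancelling pairs of stable letters. This never increases the sum of the seminorms of the syllables from $A$. So $|\sigma_-c|=O(n)$, and $w_{\sigma_-}$ is hyperbolic by Lemma~\ref{l:crit}. In particular it is atoroidal. Since $\sigma_-$ is injective on $\Lambda\otimes\Q$, the map $\tau$ vanishes on all tori, and every $w_\lambda$ is atoroidal.

The stable word length of $\tilde G$ defines a seminorm on $A\otimes\R$ whose restriction to each $A_j\otimes\R$ is $T$-invariant. It vanishes on the expanding and contracting eigenvectors, and these span the kernel of $\sigma_-$ on $A\otimes\R$. If $w_\lambda$ is hyperbolic, then $|\lambda|$ is bounded by a multiple of this seminorm, by Lemma~\ref{l:crit}. Hence $\lambda$ is a multiple of $\sigma_-$.

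If $w_\lambda$ is bounded, then $\lambda$ extends to a homogeneous quasimorphism of $\tilde G$. This is additive on $A$ and invariant under conjugation, so it vanishes on $(T-1)A_j=A_j$. Thus $\lambda=0$.
\end{proof}

The first application answers the question of~\cite{AM}, not just for one K\"ahler metric, but for all of them.

\begin{cor}\label{c:bounded}
There exists a K\"ahler hyperbolic projective surface on which no K\"ahler class is bounded and no rational K\"ahler class is hyperbolic. It contains a complex curve whose homology class has Gromov norm zero.
\end{cor}
\begin{proof}
Apply Theorem~\ref{t:main} to the above group and a class $a_1$ with $\tau(a_1)=1$. The restrictions to $G$ of the hyperbolic K\"ahler classes are exactly the positive multiples of $w_{\sigma_-}$. None of these is bounded or rational. Every bounded class on $X$ restricts to zero on $G$, and so vanishes on the curve representing a multiple of $\iota_*a_1$. By duality~\cite{Gr82} the class of this curve has norm zero.
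\end{proof}

Thus, although all K\"ahler hyperbolic manifolds are projective by~\cite{Gr91}, their hyperbolicity need not be realized by any Hodge metric. The second application gives a negative answer to the K\"ahler version of K\c{e}dra's question.

\begin{cor}\label{c:ator}
There exists a Kobayashi hyperbolic projective surface which has an atoroidal ample class but is not K\"ahler hyperbolic.
\end{cor}
\begin{proof}
Take classes with $\tau(a_1)=1$ and $\tau(a_2)=1+\sqrt2$. The rational atoroidal class $w_{\sigma_+}+w_{\sigma_-}$ has the value $2$ on both. The class $w_{\sigma_-}$ has the values $1$ and $1-\sqrt2$, so no hyperbolic class is positive on both. By Theorem~\ref{t:main} the surface $X$ has an atoroidal ample class and no hyperbolic K\"ahler class. Every entire curve in $X$ is contracted by $\varphi$, and so lies in one of the $C_i$. Their normalizations have genus at least two, because there is an atoroidal K\"ahler class. Hence all entire curves are constant, and $X$ is Kobayashi hyperbolic by Brody's theorem.
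\end{proof}

\begin{rem}
Products with curves of genus two give examples as in Corollaries~\ref{c:bounded} and~\ref{c:ator} in every complex dimension at least two. In dimension one there are none.
\end{rem}

\begin{rem}
A general hypersurface section of $S\times\Sigma$ of the same degree as $X$ is finite over $M\times\Sigma$, and on it $\eta$ is a bounded ample class. So neither K\"ahler hyperbolicity nor the existence of a bounded K\"ahler class is closed in smooth projective families, even when all members have atoroidal ample classes.
\end{rem}

\begin{rem}
The surfaces in the two corollaries are not aspherical, since their fundamental groups have torsion. They dominate $M$, and so have positive simplicial volume. Our construction does not decide whether there are aspherical examples, or whether a K\"ahler hyperbolic manifold can have vanishing simplicial volume.
\end{rem}

\end{document}
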